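\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\sO{\mathcal O}
\def\sh{\mathrm s}

\title[Lower bounds for small dilatations]{Lower bounds for small dilatation pseudo-Anosov mapping classes on closed surfaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be the golden mean. Hironaka found pseudo-Anosov mapping classes of genus $g$ whose dilatations satisfy $\lambda^g\to\mu^2$, and asked whether this rate is optimal. We prove that it is optimal among all mapping classes with at most $0.46g$ singularities. If the singularities form at least two orbits, we can allow $0.73g$ of them, and $g$ of them in the orientable case. With no condition on singularities, we prove that the minimum orientable dilatations satisfy
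$$\liminf_{g\to\infty}\ (\delta_g^+)^g\ \ge\ \mu^{3/2}=2.058\ldots$$
\end{abstract}

\maketitle

\section{Introduction}

Let $\phi$ be a pseudo-Anosov mapping class on the closed oriented surface of genus $g\ge2$. Write $\lambda(\phi)$ for its dilatation and $N(\phi)$ for the number of singular points of its invariant foliations. We call $\phi$ {\it orientable} if these foliations are orientable. One always has $N(\phi)\le 4g-4$, and $N(\phi)\le 2g-2$ in the orientable case. Let $\delta_g$ be the least dilatation in genus $g$, let $\delta_g^+$ be the least orientable one, and put $\mu=(1+\sqrt5)/2$.

Penner \cite{Pe} showed that $\log\delta_g\asymp1/g$. Hironaka \cite{Hi} proved
\begin{equation}\label{upper}
\limsup_{g\to\infty}\,(\delta_g)^g\le\mu^2,\qquad \limsup_{g\not\equiv0\ (\mathrm{mod}\ 6)}(\delta_g^+)^g\le\mu^2 .
\end{equation}
For large $g$ her examples have at most four singularities, in two orbits. Other families with the same rate appear in \cite{AD,KT}.

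\begin{question}[Golden Mean Question \cite{Hi}]\label{GM}
Do $(\delta_g)^g$ and $(\delta_g^+)^g$ converge to $\mu^2$?
\end{question}

Kin, Kojima and Takasawa \cite{KKT} showed that $\mu^2$ is optimal among the monodromies of the magic manifold that have no 1-pronged boundary. Hironaka and Tsang \cite{HT}, using work of McMullen \cite{Mc2}, proved
$$\lambda(\phi)^{2g-2+N(\phi)}\ge\mu^4$$
when the singularities form at least two orbits. Tsang \cite{Ts} removed this condition, with finitely many exceptions; see \cite{BL} for a related inequality. These results give the rate $\mu^2$ when $N(\phi)=o(g)$, and they give $\liminf(\delta_g^+)^g\ge\mu=1.618\ldots$

Our first result improves the second of these consequences.

\begin{theorem}\label{or-thm}
$\displaystyle\liminf_{g\to\infty}\,(\delta_g^+)^g\ge\mu^{3/2}=2.058\ldots$
\end{theorem}

Our second result shows that (\ref{upper}) is sharp when the number of singularities is allowed to grow linearly. No assumption is made about the action on homology.

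\begin{theorem}\label{sharp-thm}
Let $\phi_j$ be pseudo-Anosov of genus $g_j\to\infty$. Assume that each $\phi_j$ satisfies one of the following:
\begin{enumerate}
\item $N(\phi_j)\le0.46\,g_j$;
\item $N(\phi_j)\le0.73\,g_j$, and the singularities form at least two orbits;
\item $\phi_j$ is orientable, $N(\phi_j)\le g_j$, and the singularities form at least two orbits.
\end{enumerate}
Then $\liminf\lambda(\phi_j)^{g_j}\ge\mu^2$.
\end{theorem}

By Hironaka's examples, the constant is optimal in each case. In particular we have the following.

\begin{corollary}
Let $\delta_g'$ be the least dilatation in genus $g$ among pseudo-Anosov mapping classes with at most $0.46g$ singularities. Then
$$\lim_{g\to\infty}(\delta_g')^g=\frac{3+\sqrt5}{2}.$$
\end{corollary}

We do not settle Question~\ref{GM} itself, for either sequence.

As in \cite{KKT}, we study Dehn fillings of a fixed fibered face. The new step is a description of Teichm\"uller polynomials with normalized dilatation below $\mu^6$. We show that a zero at the trivial character is always due to a factor $1-\gamma$, where $\gamma$ is a closed orbit. Once these factors are removed, the value at the trivial character is a nonzero integer, and this forces the golden mean bound.

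Section~\ref{background} collects the known results that we use. Section~\ref{graphs} shows that four closed orbits cannot all be short. Section~\ref{polys} contains the description of the polynomials, and the theorems are proved in Section~\ref{proofs}.

\section{Background and tools}\label{background}

Let $M$ be the compact 3-manifold obtained from the mapping torus of $\phi$ by blowing up each singular orbit to a boundary torus.

\begin{theorem}[\cite{FLM}]\label{FLM}
For each $P>1$, the mapping classes of all genera with $\lambda(\phi)^g\le P$ give only finitely many manifolds $M$.
\end{theorem}

The fibration lies in the open cone $\mathcal C\subset H^1(M;\R)$ over one of the finitely many fibered faces of the Thurston norm ball \cite{Th}. Each primitive integral $\psi\in\mathcal C$ has a fiber of Euler characteristic $-\|\psi\|$. Its monodromy is a first return map of the same suspension flow, and is pseudo-Anosov without interior singularities. Write $\lambda(\psi)$ for its dilatation.

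\begin{theorem}[\cite{Fr1,Ma,Mc1}]\label{Fried}
The function $1/\log\lambda(\psi)$ extends to a continuous function $\mathcal Y$ on $\mathcal C$, homogeneous of degree one. On the fibered face it is strictly concave and tends to zero at the boundary.
\end{theorem}

Assume $b_1(M)\ge2$. Write $G=H_1(M;\Z)/\mathrm{torsion}$ multiplicatively, and let a bar denote the involution $v\mapsto v^{-1}$ of a group ring. Let $\sO$ consist of the primitive closed orbits in the interior of $M$, together with the closed orbits on $\partial M$ traced by stable prongs. Put
$$Q_M=\prod_{\gamma\in\sO}(1-[\gamma]).$$
This is the Teichm\"uller polynomial of \cite{Mc1}, in its form as a twisted torsion (cf.\ \cite{Pa}). The next proposition assembles standard facts about it.

\begin{proposition}\label{zeta}
\begin{enumerate}
\item $Q_M\in\Z[G]$, and $E\overline{Q_M}=\pm Q_M$ for some $E\in G$ with $\psi(E)=\|\psi\|$ on $\mathcal C$. For primitive $\psi\in\mathcal C$, the number $\lambda(\psi)$ is a root of largest modulus of the specialization $Q_M^\psi(t)$.
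\item Let $\widehat M$ be obtained by filling some boundary tori along the boundary slopes of a fiber, with cores $\sigma_i$. Assume that $H=H_1(\widehat M;\Z)/\mathrm{torsion}$ has rank at least two. Then the image of $Q_M$ in $\Z[H]$ is divisible modulo $2$ by $\prod(1-\sigma_i)$. If the monodromy of that fiber is orientable, the image is divisible in $\Z[H]$ by $\prod(1\pm\sigma_i)$, for suitable signs.
\item If $M$ has at least two boundary tori and $\psi\in\mathcal C$ is primitive, then $Q_M^\psi(t)=\det(I-tA)$ for an irreducible nonnegative integer matrix $A$ of size $\|\psi\|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\omega:\pi_1(M)\to\{\pm1\}$ be the orientation character of the unstable foliation. A regular fixed point of an iterate of the monodromy has index $-\omega$. On the boundary, a fixed stable prong has index $-1$ and $\omega=1$, and a fixed unstable prong has index $0$. By the twisted Lefschetz formula \cite{Fr2}, $Q_M$ is the Reidemeister torsion of $M$ twisted by $\omega$. Modulo $2$ it is the untwisted torsion.

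The torsion of an oriented 3-manifold with empty or toral boundary and $b_1\ge2$ is an integral Laurent polynomial, symmetric up to a unit. Filling a solid torus divides it by $1-\omega(\sigma)\sigma$, provided that $\omega$ extends \cite{Tu}. The character $\omega$ extends when the number of prongs is even. This gives (2). It also gives (1), since the Lefschetz zeta function has degree $\|\psi\|$ and periodic orbits grow at the rate $\lambda(\psi)$.

For (3) we use \cite{HT}. If a fully-punctured pseudo-Anosov map has at least two puncture orbits, it is carried by a standardly embedded train track. This is a spine of the surface made of disjoint infinitesimal polygons, which contain all the switches and are permuted by the map, and of $\|\psi\|$ real edges. The transition matrix $A$ on the real edges is Perron--Frobenius. The map acts on the $\omega$-twisted 1-chains of the track by the full transition matrix, and on the twisted 0-chains by permuting the switches. The sides and the vertices of the polygons are permuted with the same cycle lengths. Their contributions to the torsion cancel, leaving $\det(I-tA)$.
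\end{proof}

\section{Short closed orbits}\label{graphs}

Let $A$ be an irreducible nonnegative integer matrix with spectral radius $\lambda>1$, and let $\Gamma$ be its directed graph. Give each vertex the length $\log\lambda$. Let $|K|$ be the total length of the vertices of a subgraph $K$, and put $n=|\Gamma|$. An {\it orbit} is a primitive closed walk up to rotation, and a {\it cycle} is an orbit without repeated vertices. A walk of length $l$ has {\it weight} $e^{-l}$. Recall that $\det(I-tA)=\prod(1-t^{p})$, where $p$ runs over the periods of the orbits.

As in \cite{Mc2}, we work with the intersection pattern of the cycles. We use two facts about heaps \cite{Vi}, that is, words in the cycles in which disjoint cycles commute.

First, the generating series of heaps is $1/\det(I-tA)$, which converges for $t<1/\lambda$. It still converges if we omit cycles or let more of them commute. So pairwise intersecting cycles have total weight at most $1$. If a cycle of weight $w'$ fails to commute with only one other, of weight $w$, then summing over it replaces $w$ by $w/(1-w')$. We have $w'(1-w')\le1/4$, so removing the leaves of a spanning tree one at a time shows that
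\begin{equation}\label{conn}
\text{$k$ cycles with connected union have total length at least $(k-1)\log4$.}
\end{equation}

Second, walks between two given vertices correspond to pairs formed by a simple path and a heap whose maximal pieces meet that path.

The spanning tree argument in the next proof is modelled on that of Ham and Song \cite{HS}.

\begin{proposition}\label{tree}
Let $K_1,\dots,K_r$ be disjoint proper subgraphs of $\Gamma$, each a cycle or a union of two intersecting cycles. For a cycle of weight $w$ put $y_i=w$ and $m_i=1$. For two cycles of weights $w\le w'$ put $y_i=w/(1-w')$ and $m_i=\max(w',1-w')$. Then there are sets $B_1,\dots,B_q$ with union $\{1,\dots,r\}$ such that
\begin{equation}\label{tree-eq}
e^n\prod_i m_i\ \ge\ \sum_{k=1}^q\ \prod_{i\in B_k}\frac1{1-y_i}\prod_{i\notin B_k}\frac1{y_i}.
\end{equation}
One has $q\ge2$ unless contracting the $K_i$ turns $\Gamma$ into a single cycle.
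\end{proposition}

\begin{proof}
Call the $K_i$ and the remaining vertices {\it blocks}, and contract the edges of each $K_i$. For a block $K$, let $a(K)$ be the minimum, over ordered pairs of its vertices, of the total weight of the walks in $K$ from the first to the second. Let $v(K)$ be the minimum on $K$ of a positive right eigenvector of $A$. Iterating the eigenvalue equation gives
$$v(K)\ge a(K)\sum_{K\to K'}v(K'),$$
where the sum is over edges of the contracted graph.

Choose a spanning tree directed away from a block with least $v$, and substitute these inequalities along it. Each of the $q$ edges outside the tree determines a path in the tree, from the root to the tail of that edge. These paths cover all the blocks, and
$$1\ge\sum_{\text{paths}}\ \prod_{K\in\text{path}}a(K).$$
Let $B_k$ index the $K_i$ on the $k$-th path. The other blocks on that path contribute at least $\exp(\sum|K_i|-n)$. So it suffices to show that
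$$e^{|K_i|}\ge\frac1{m_iy_i}\qquad\text{and}\qquad a(K_i)\,e^{|K_i|}\ge\frac1{m_i(1-y_i)}.$$
The first holds because $e^{|K_i|}\ge1/w$. For a cycle, the second is a geometric series. For two cycles, take a simple path in $K_i$ between the given vertices. If it meets both cycles, it gives walks of total weight at least
$$\frac{e^{-|K_i|}}{1-w-w'}=\frac{e^{-|K_i|}}{(1-w')(1-y_i)}.$$
If it misses one of them, this bound is multiplied by $(1-w')/w'$ or by $(1-w)/w\ge1$. The claim follows in each case.
\end{proof}

Put
$$\Psi(n,c)=\max\Big(c,\ \frac{4n+c}5\Big),\qquad \kappa=\log19.5=2.970\ldots$$

\begin{proposition}\label{four}
Assume that the characteristic polynomial of $A$ is reciprocal up to sign. If four distinct orbits have total length $c$, then $\Psi(n,c)\ge\kappa$.
\end{proposition}

\begin{proof}
We may take the four shortest orbits. It is enough to show that $\theta n+(1-\theta)c\ge\kappa$ for some $\theta\in[0,4/5]$.

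{\it Case 1: one of the orbits is not a cycle.} It contains two distinct intersecting cycles, and is at least as long as the two together. These cycles are among the four orbits. If the remaining orbit is not a cycle, or meets them, then $c\ge3\log4$ by (\ref{conn}). Otherwise apply (\ref{tree-eq}) to the pair alone. We get $e^{-n}\le m(1-y)$ and $e^{-c}\le(ym(1-m))^2$. Hence
$$e^{-(n+4c)}\le y^8(1-y)\,m^9(1-m)^8\le 8^{16}/17^{17}<19.5^{-5}.$$

{\it Case 2: all four are cycles, and three have connected union.} If all four have connected union then $c\ge3\log 4$. If three intersect pairwise then $c\ge\log27$. Otherwise there are disjoint cycles of weights $w_1,w_2,w_3$, and the fourth meets the last two. Then $w_4\le(1-w_2)(1-w_3)$. Put $b_i=\max(w_i,1-w_i)$. A term of (\ref{tree-eq}) containing the first cycle gives $e^{-n}\le(1-w_1)b_2b_3$. Hence
$$e^{-(n+4c)}\le w_1^4(1-w_1)\prod_{i=2,3}b_i^5(1-b_i)^4\le 4^{12}5^5/9^{18}<19.5^{-5}.$$

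{\it Case 3: the four cycles form disjoint subgraphs $K_i$ as in Proposition~\ref{tree}.} Choose $j\le4$ of the sets $B_k$ that still cover, with $j\ge2$ if $q\ge2$. Say that $i$ lies in $k_i$ of them, so $1\le k_i\le j$. Apply the arithmetic-geometric mean inequality to these terms of (\ref{tree-eq}). Since $e^{-c}=\prod y_i\prod_{\text{pairs}}m_i(1-m_i)$, we obtain
$$e^{-(jn+c)}\le j^{-j}\prod_i y_i^{\,j+1-k_i}(1-y_i)^{k_i}\prod_{\text{pairs}}m_i^{\,j+1}(1-m_i).$$
The two products have four factors in all, each at most $j^j/(j+1)^{j+1}$. For $j=2,3,4$ this gives
$$e^{(jn+c)/(j+1)}\ge(j+1)^4j^{-3j/(j+1)}\ge20.25.$$
If $j=1$ and there is a pair, then $e^{n+c}\ge4^3\cdot27/4>19.5^2$.

There remains the case of four disjoint cycles and $q=1$. Then $\Gamma$ has exactly one other cycle, and it meets all four. So
$$\det(I-tA)=\prod_{i=1}^4(1-t^{p_i})-t^p.$$
This is nonzero at $t=1$, so it is reciprocal with sign $+$. That forces $c=n$ and $2p=\sum p_i$. At $t=1/\lambda$ we get
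$$1=\prod_i2\sinh\big(\tfrac12p_i\log\lambda\big)\le\big(2\sinh(n/8)\big)^4,$$
and so $c=n\ge8\log\mu>\kappa$.
\end{proof}

\begin{corollary}\label{four-cor}
Let $M$ be as in Section~\ref{background}, and let $\ell\in\mathcal C$ satisfy $\mathcal Y(\ell)=1$. Put $n=\|\ell\|$. Suppose that the values of $\ell$ on four distinct members of $\sO$ have sum $c$.
\begin{enumerate}
\item If $M$ has at least two boundary tori, then $\Psi(n,c)\ge\kappa$.
\item If $M$ has one boundary torus and $c<4\log2$, then $\Psi(n,c)+c/4\ge\kappa$.
\end{enumerate}
\end{corollary}

\begin{proof}
By continuity we may assume that $\ell=(\log\lambda(\psi))\psi$ with $\psi$ primitive. A product $\prod(1-t^p)$ determines its multiset of exponents $p$. So (1) follows from Propositions~\ref{zeta} and~\ref{four}.

In (2), all $2\|\psi\|$ stable prongs have the same period $k$. The $k$-th power sum of the $\|\psi\|$ roots of $Q_M^\psi$ is therefore at least $2\|\psi\|$, and so $\lambda(\psi)^k\ge2$. Thus the shortest of our four orbits, $\gamma$, is interior. Blow it up to a second boundary torus. This adds $\ell(\gamma)\le c/4$ to $n$. It replaces $\gamma$ by two orbits of the same length or by one of twice the length. Now apply (1).
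\end{proof}

\section{Polynomials with small normalized dilatation}\label{polys}

Throughout, put
$$h=\log\mu,\qquad \nu=2\log(2+\sqrt3),\qquad \sh(t)=2\sinh(t/2).$$
Thus $4h=1.924\ldots$, $\nu=2.633\ldots$ and $6h=2.887\ldots$ Also $\sh(2h)=1$, $\sh(\nu/2)^2=2$ and $\cosh3h=\sqrt5$.

Let $H$ be a finitely generated free abelian group, and let $\ell:H\to\R$ be an injective homomorphism, called {\it length}. The {\it degree} of a nonzero Laurent polynomial is the difference between the greatest and least lengths of its terms. We write $Q(1)$ for the sum of the coefficients of $Q$.

Call $Q=\sum q_vv\in\Z[H]$ {\it admissible} of degree $n$ if the following hold.
\begin{itemize}
\item[(A1)] The shortest term of $Q$ is $1$, and $E\overline Q=\pm Q$ for some $E\in H$ with $\ell(E)=n<6h$. We call $Q$ {\it even} or {\it odd} according to the sign.
\item[(A2)] In lengths below $n$, $Q$ agrees with a finite product $\prod(1-\gamma_i)$, where $0<\ell(\gamma_i)<n$. Any four of the $\gamma_i$ have total length greater than $n$.
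\item[(A3)] $\sum q_ve^{-\ell(v)}=0$.
\item[(A4)] $Q$ is not a product of binomials $1\pm v$ and a polynomial in a single element of $H$.
\end{itemize}
The $\gamma_i$ may repeat as elements of $H$, and ``distinct'' refers to their indices. Order them so that $\ell_i=\ell(\gamma_i)$ is nondecreasing. When the list runs out, put $\gamma_i=0$ and $\ell_i=\infty$. Write $x=\gamma_1$ and $y=\gamma_2$.

By (A4), $\ell_1<n/2$. By (A2), $\ell_3+\ell_4>n/2$, and any term of length in $(0,n)$ with positive coefficient is a product of at least two distinct $\gamma_i$. This use of orbit counts is in the spirit of the Lefschetz tests of \cite{LT}. For $P=\sum p_vv$ put
$$[P]=\sum p_ve^{n/2-\ell(v)},$$
so that $[Q]=0$.

\begin{proposition}\label{factor}
If $Q$ is admissible and $Q(1)\ge0$, then some $1-\gamma_i$ divides $Q$.
\end{proposition}

\begin{proof}
Suppose that none does. Note that $Q(1)=0$ if $Q$ is odd.

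\medskip
\noindent{\it Case 1: $\ell_2+\ell_3\le n/2$.}
Put $C=(1-x)(1-y)(1-\gamma_3)$, $z=E/(xy\gamma_3)$ and $d=\ell(z)$. Then
$$n/4\le n/2-\ell_1\le d<\ell_4.$$
Let $\epsilon$ be the sign in (A1), and put $R=C(1-\epsilon z)-Q$. Then $E\overline R=\epsilon R$ and $[R]>0$. In lengths below $n$,
\begin{equation}\label{R-eq}
R/C=-\epsilon z+1-\prod_{i\ge4}(1-\gamma_i).
\end{equation}
The shortest term of $R$ is $-\epsilon z$, so $d\le n/2$. In lengths up to $n/2$, $R$ agrees with
$$-\epsilon z+\sum_{i\ge4}\gamma_i+\epsilon z(x+y+\gamma_3),$$
and the last group of terms can contribute only in length exactly $n/2$.

If $Q$ is even, all coefficients of $R$ other than the extreme ones are nonnegative. Hence $[R]\le\cosh(n/2-d)R(1)\le0$, a contradiction.

So $Q$ is odd, and $\tau=n-2d$ lies in $(0,n/2]$. The coefficients of $R$ in lengths below $n/2$ are nonnegative, so
\begin{equation}\label{tau-eq}
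\tau\le\sh(\tau)\le[R]=\sh(\ell_1)\sh(\ell_2)\sh(\ell_3)\cdot2\cosh(d/2).
\end{equation}
Suppose that $\tau\ge\ell_2$. We have $\ell_1+\ell_2+\ell_3=(n+\tau)/2$. So $\ell_1\ell_2\ell_3$ is at most $\tau^2(n-3\tau)/2$ if $\tau\le n/5$, and at most $((n+\tau)/6)^3$ otherwise. In both cases it is at most $\tau n^2/24$. Also $\sh(t)\le te^{t^2/24}$ and $\ell_1^2+\ell_2^2+\ell_3^2\le(\ell_2+\ell_3)^2\le n^2/4$. The right side of (\ref{tau-eq}) is then at most
$$\tau\cdot\frac{n^2}{24}\,e^{n^2/96}\cdot2\cosh(n/4)<0.97\,\tau,$$
which is impossible.

Thus $\tau<\ell_2\le n/4$, and so $n-d<\min(d+\ell_2,2d)$. In lengths up to $n-d$, the series $R/(1-x)$ therefore agrees with $R/C$, and has nonnegative coefficients by (\ref{R-eq}). It follows that the coefficients of $R$ have nonnegative sum on every coset of $\langle x\rangle$. Since $R(1)=0$, all these sums vanish. So $1-x$ divides $R$, and hence $Q$, a contradiction.

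\medskip
In the remaining cases $\ell_2+\ell_3>n/2$. So $Q$ agrees with $(1-x)(1-\sum_{i\ge2}\gamma_i)$ in lengths up to $n/2$.

\medskip
\noindent{\it Case 2: $Q$ is even.}
Let $\eta(t)$ be $2$, $1$ or $0$ according as $t$ is less than, equal to, or greater than $n/2$. Then
$$0\le Q(1)=-\sum_{i\ge2}\big(\eta(\ell_i)-\eta(\ell_i+\ell_1)\big).$$
So for $i\ge 2$, $\ell_i\le n/2$ implies $\ell_i+\ell_1<n/2$. Hence $Q$ has no central term, and its lower half is a multiple of $1-x$. By symmetry so is $Q$, a contradiction.

\medskip
\noindent{\it Case 3: $Q$ is odd.}
Put
$$I=\{i\ge2:\ell_i\le n/2-\ell_1\},\qquad W=\{i\ge2:n/2-\ell_1<\ell_i<n/2\}.$$
Comparing lower halves gives
\begin{equation}\label{odd-eq}
Q=(1-x)\Big(1+\frac Ex\Big)-\sum_{i\in I}(1-x)\Big(\gamma_i+\frac E{x\gamma_i}\Big)-\sum_{i\in W}\Big(\gamma_i-\frac E{\gamma_i}\Big).
\end{equation}
Apply $[\,\cdot\,]$. The first term gives less than $2\sqrt5\,\sh(\ell_1)$. Each summand over $I$ gives at least $2\sh(\ell_1)$, and each summand over $W$ gives $\sh(n-2\ell_i)>0$. Hence $|I|\le2$.

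\smallskip
{\it Step 1: a bound on $\ell_2$ and $\ell_3$.}
Write $Q/(1-x)=\sum q'_vv$, and let $r(v)$ be the sum of the coefficients of $Q$ on $v\langle x\rangle$. Since $Q$ is odd,
$$q'_{E/v}=q'_{v/x}-r(v).$$
The coset sums are not all zero, and their total is zero. So $r(v_0)<0$ for some $v_0$ with $n/2-\ell_1<\ell(v_0)\le n/2$. Let $k\ge0$ be least such that $v_0x^{-k}$ is not among the $\gamma_i$ with $i\ge2$, and put $v=v_0x^{1-k}$. Then $q'_{v/x}\ge0$, so $q'_{E/v}>0$. By (A2),
\begin{equation}\label{k-eq}
\ell_2+\ell_3\le n-\ell(v)<n/2+k\ell_1 .
\end{equation}
Therefore $k\ge1$. So $v$ is some $\gamma_i$ with $i\ge2$, and
\begin{equation}\label{223}
2\ell_2+\ell_3\le n .
\end{equation}

In the next two steps we show that
\begin{equation}\label{letters}
Q=1-\sum_{\gamma\in\Lambda}(\gamma-E/\gamma)-E,
\end{equation}
where $\Lambda$ consists of at most three of the $\gamma_i$.

\smallskip
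{\it Step 2: the case $I\ne\emptyset$.}
We claim that $\ell_2<n/4+\ell_1$. If $k=1$, this follows from (\ref{k-eq}). If $k\ge2$, then $v_0/x$ is indexed by $I\subset\{2,3\}$. So $\ell_3>n/2-2\ell_1$, and the claim follows from (\ref{223}).

Put $z=E/(xy)$. The first term of (\ref{odd-eq}) and the summand with $i=2$ combine to $C=(1-x)(1-y)(1-z)$. By the claim, $2\ell_2+\ell(z)<5n/4<3.61$. The log-concave function $\sh(t)\sh(3.61-2t)$ has maximum $1.943\ldots$, attained near $t=0.8$. Thus
$$[C]=\sh(\ell_1)\sh(\ell_2)\sh(\ell(z))<2\sh(\ell_1).$$
It follows that $I=\{2\}$ and
\begin{equation}\label{units}
0<\sum_{i\in W}\sh(n-2\ell_i)<2\sh(\ell_1).
\end{equation}
By convexity of $\sh$,
\begin{equation}\label{star}
n-\ell_i-\ell_{i'}<\ell_1\quad\text{for distinct }i,i'\in W.
\end{equation}

Let $W'$ be obtained from $W$ by discarding one index with $\gamma_i=xy$, if there is one. For $i\in W'$, the term $E/\gamma_i$ has positive coefficient, so it is a product of at least two distinct $\gamma$'s. Its length lies in $(n/2,n/2+\ell_1)$. So each factor is shorter than $n/2$, and some factor is indexed by $W$. By (\ref{star}), the only such factor is $\gamma_i$. The remaining factors have total length below $2\ell_1$, so there is just one. Hence $E/\gamma_i^2$ is $x$ or $y$.

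Each $i\in W'$ therefore contributes at least $\sh(\ell_1)$ to (\ref{units}), and $|W'|\le1$. If $W=W'=\{i\}$, then $Q=C-\gamma_i(1-E/\gamma_i^2)$ is divisible by $1-x$ or $1-y$. So $xy$ is indexed by $W$. Then (\ref{letters}) holds with $\Lambda=\{x,y\}\cup\{\gamma_i:i\in W'\}$.

\smallskip
{\it Step 3: the case $I=\emptyset$.}
Now (\ref{letters}) holds with $\Lambda$ the set of $\gamma_i$ shorter than $n/2$, and we must show that $|\Lambda|\le3$. Suppose not, and put $c=\ell_1+\dots+\ell_4$. By (A3) and convexity, $\sh(n)\ge4\sh(n-c/2)$. On the other hand,
$$\sh(n)=\sh(n/3)\big(\sh(n/3)^2+3\big)<4\sh(n/3).$$
So $c>4n/3$. By (\ref{223}) we have $\ell_2\le n/3$, and hence $n-\ell_4<\ell_1+\ell_3$.

The only product of two or more distinct $\gamma$'s that can be shorter than $\ell_1+\ell_3$ is $\gamma_1\gamma_2$. It follows that $|\Lambda|=4$ and $E=xy\gamma_4$, and then $\ell_3>n/3$. With $C=(1-x)(1-y)(1-\gamma_4)$ we have
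$$Q/C=1-(\gamma_3-E/\gamma_3)/C.$$
Since $n-\ell_3<2\ell_3$, (A2) shows that the coefficient of $E/\gamma_3$ in $Q/C$ is not positive. So $E/\gamma_3^2$ occurs in the series $1/C$. Its length lies in $(0,2\ell_1)$, so it is $x$, $y$ or $\gamma_4$. Then a factor of $C$ divides $Q$, a contradiction.

\smallskip
{\it Step 4: the form (\ref{letters}) is impossible.}
Call the members of $\Lambda$ {\it letters}. Compare (\ref{letters}) with (A2). Every $\gamma_i$ that is not a letter, and every $E/\gamma$ with $\gamma\in\Lambda$, is a product of at least two distinct $\gamma$'s. By induction on length, it is a product of letters in which two distinct letters occur. So for each letter $\gamma$ we have a relation $E=\gamma\cdot(\text{such a product})$.

Suppose that a relation involves three letters $x,y,u$. If $E=xyu$, then $Q=(1-x)(1-y)(1-u)$, contrary to (A3). Otherwise $n\ge2\ell_1+\ell_2+\ell(u)$. In the situation of Step 3, this contradicts $I=\emptyset$. In that of Step 2, it contradicts (\ref{star}) for $u$ and $xy$.

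So the relation for $\gamma$ reads $E=\gamma^a(\gamma')^b$, with $a\ge2$ and $b\ge1$. If $b\ge2$, then $\ell(\gamma\gamma')\le n/2$. So we are in the situation of Step 2, and $\{\gamma,\gamma'\}=\{x,y\}$. The monomial $E/(xy)^2$ has length in $(0,2\ell_1)$, so it is $x$ or $y$. Then (\ref{units}) gives $W'=\emptyset$, and $Q=C-xy(1-E/(xy)^2)$ is divisible by $1-x$ or $1-y$.

Hence $b=1$ for every letter. Let $\beta:H\to\R$ be any homomorphism with $\beta(E)=0$. For each letter $\gamma$ there is a letter $\gamma'$ with $|\beta(\gamma')|\ge2|\beta(\gamma)|$. So $\beta$ vanishes on all letters. The terms of $Q$ therefore lie in a cyclic group, contrary to (A4).
\end{proof}

\begin{remark}
Condition (A4) is needed. Lehmer's polynomial times $1-t$ is $1-t^2-t^3+t^8+t^9-t^{11}$. With $e^{\ell(t)}$ equal to Lehmer's number it satisfies (A1)--(A3), with $\gamma_i=t^2,t^3,t^5,t^7$. No $1-\gamma_i$ divides it.
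\end{remark}

\begin{proposition}\label{structure}
An admissible $Q$ can be written $Q=Q_0\prod_{i=1}^m(1-x_i)$, where $Q_0$ is admissible of degree $n_0\ge4h$, and one of the following holds.
\begin{enumerate}
\item $m=0$ and $Q(1)=-1$.
\item For some independent $a,b\in H$,
$$Q_0=(1-a)(1-b)-\sqrt{ab}\quad\text{or}\quad Q_0=(1-a)(1-b)(1+ab)-ab.$$
\item $n_0\ge\nu$, and $Q_0=1-a-b-E_0/a-E_0/b+E_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The quotient of an admissible polynomial by a factor $1-\gamma_i$ is admissible. By Proposition~\ref{factor} we can remove such factors until we reach $Q_0$ with $Q_0(1)<0$. In particular $Q_0$ is even. From now on $q_v$, $\gamma_i$ and $\ell_i$ refer to $Q_0$.

Put $f(t)=2\cosh(n_0/2-t)-2$ for $t\le n_0/2$, and $f(t)=0$ otherwise. By symmetry and (A3),
\begin{equation}\label{f-eq}
-Q_0(1)=\sum q_vf(\ell(v)).
\end{equation}
In lengths up to $n_0/2$, $Q_0$ agrees with $(1-\gamma_1)(1-\gamma_2)(1-\sum_{i\ge3}\gamma_i)$. Since $f$ is convex and nonincreasing,
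$$1\le-Q_0(1)\le f(0)-f(\ell_1)-f(\ell_2)+f(\ell_1+\ell_2)\le\sh(n_0/2)^2<3.$$
So $n_0\ge4h$ and $Q_0(1)\in\{-1,-2\}$. If $Q_0(1)=-2$, then $n_0\ge\nu$.

If $\ell_1+\ell_2>n_0/2$, all coefficients of $Q_0$ other than the extreme ones are nonpositive. This gives (3) or the first form in (2). Independence follows from (A4).

Suppose that $t=\ell_1+\ell_2\le n_0/2$. The second difference of $f$ above is at most $\sh(t/2)^2\cdot2\cosh((n_0-t)/2)$. This increases with $t$ and is below $1.4$ at $t=n_0/2$. So $Q_0(1)=-1$, and if $m=0$ we have (1). If $m\ge1$, apply (A2) for $Q$ to $x_1,\gamma_1,\gamma_2,\gamma_3$. This gives $t+\ell_3>n_0$, so $\ell_3>n_0/2$. Now $Q_0(1)\ne0$ forces $t=n_0/2$, and we get the second form in (2).
\end{proof}

\begin{proposition}\label{divide}
Let $Q$ be admissible of degree $n$, and let $B$ be a product of binomials $1\pm\sigma_i$ with $\sigma_i\ne1$. Assume either that $B$ divides $Q$, or that $B$ divides $Q$ modulo $2$ and $n<\nu$. Then $n-\deg B\ge4h$.
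\end{proposition}

\begin{proof}
We go through the cases of Proposition~\ref{structure}. In case (1), $Q(1)$ is odd, so $B=1$.

Over $\Z$ or modulo $2$, an irreducible factor of $B$ is a polynomial in some primitive $v\in H$. If it divides $Q_0$, then it divides the part of $Q_0$ on each coset of $\langle v\rangle$.

In case (2), $Q_0$ is a product of binomials minus a central monomial. The part of $Q_0$ on an extreme coset is a monomial, or a monomial times one of these binomials. A common factor of $Q_0$ and $B$ would therefore divide a monomial. So they are coprime modulo $2$, and $\deg B\le n-n_0$.

In case (3), $B$ divides $Q$ over $\Z$. Let $\Phi$ be the product of all factors of $Q_0$ that are cyclotomic polynomials in an element of $H$. It suffices to show that $n_0-\deg\Phi\ge4h$, and we may assume $\Phi\ne1$. By (A3),
$$\cosh(n_0/2-\ell(a))+\cosh(n_0/2-\ell(b))=\cosh(n_0/2)<\sqrt5.$$
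So the four middle terms of $Q_0$ have lengths in $(0.64,2.12)$.

Let $v$ be the direction of a factor of $\Phi$, with $\ell(v)>0$. The six terms of $Q_0$ occupy at least two cosets of $\langle v\rangle$, with at least two terms on each. At most one coset is preserved by the symmetry. So there are two cosets with three terms each, or three with two terms each.

Suppose that the first possibility occurs for some $v$. One part is $1-v^i-v^j$. At any root of unity where it vanishes, $v^i$ and $v^j$ are the two primitive sixth roots of unity, and the zero is simple. With $k=\gcd(i,j)$, the cyclotomic factor is therefore $1-v^k+v^{2k}$, and $i/k\equiv-j/k\equiv\pm1\pmod6$. The larger of $i,j$ is less than five times the smaller, so it is at least $7k$. A factor in another direction would match the two triples by a translation. That would force $j=2i$ or $i=2j$, which the congruence excludes. Hence
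$$\deg\Phi<\tfrac27\cdot2.12<\nu-4h.$$

Otherwise every direction has three cosets. The central part is a unit times $1+v^i$, and the others are units times $1\pm v^j$. Their common factor has the form $1+\sigma$. Since $Q_0(1)=-2$, only one direction occurs. So $Q_0=(1+\sigma)Q_1$ with $\Phi=1+\sigma$ and $Q_1(1)=-1$. Suppose that $d=\deg Q_1<4h$. Then $\ell(\sigma)>0.7$ and $d/2<1$, so $Q_1$ has no positive coefficient in lengths $(0,d/2]$. Formula (\ref{f-eq}) for $Q_1$ gives $1\le\sh(d/2)^2$, a contradiction.
\end{proof}

\section{Minimal dilatations in large genus}\label{proofs}

We prove Theorems~\ref{or-thm} and~\ref{sharp-thm} together. Suppose that one of them fails. Then there are $\phi_j$ of genus $g_j\to\infty$, with dilatation $\lambda_j$ and $N_j$ singularities, such that
$$L=\lim\,(2g_j-2)\log\lambda_j$$
exists and is too small. For Theorem~\ref{or-thm}, the $\phi_j$ are orientable and $L<3h$. For Theorem~\ref{sharp-thm}, they all satisfy the same one of the three conditions, and $L<4h$. We pass to subsequences freely.

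\medskip
\noindent{\bf The limiting class.}
By Theorem~\ref{FLM}, the $\phi_j$ come from primitive classes $\psi_j$ in one fibered cone $\mathcal C$ of one manifold $M$. The classes $(\log\lambda_j)\psi_j$ have $\mathcal Y=1$ and bounded norm. By Theorem~\ref{Fried} we may assume that they converge to some $\ell\in\mathcal C$.

On each boundary torus, $\psi_j$ is a primitive class multiplied by the number of singularities in the corresponding orbit. We may assume that this primitive class is either constant or tends to infinity. In the second case the orbit has $o(1/\log\lambda_j)$ points.

Fill the tori of the first kind along their constant boundary slopes. We obtain $\widehat M$, with positively oriented cores $\sigma_i$. All the $\psi_j$ extend to $\widehat M$, and their norms tend to infinity. So $H=H_1(\widehat M;\Z)/\mathrm{torsion}$ has rank at least two. With $n=\|\ell\|$ we have
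\begin{equation}\label{n-eq}
L=n-\sum\ell(\sigma_i),\qquad n=L\Big(1+\lim\frac{N_j}{2g_j}\Big).
\end{equation}

If $\phi_j$ is orientable with one orbit of singularities, then $N_j$ divides $2g_j-2$. So by (\ref{n-eq}) we may assume that we are in one of the cases of Table 1.

\begin{center}
\begin{tabular}{|c|l|l|}
\hline
 & source & bound\\
\hline
(a) & Theorem~\ref{sharp-thm}(1) & $n\le1.23L<2.37$\\
(b) & Theorem~\ref{sharp-thm}(2) & $n\le1.365L<\nu$\\
(c) & Theorem~\ref{sharp-thm}(3) & $n\le1.5L<6h$\\
(d) & Theorem~\ref{or-thm}, at least two orbits & $n\le2L<6h$\\
(e) & Theorem~\ref{or-thm}, one orbit, $N_j\le g_j-1$ & $n\le1.5L<2.37$\\
(f) & Theorem~\ref{or-thm}, one orbit, $N_j=2g_j-2$ & $n=2L<6h$\\
\hline
\end{tabular}

\smallskip
Table 1: The normalized entropy of the limiting class.
\end{center}

Move $\ell$ slightly within $\mathcal C\cap H^1(\widehat M;\R)$, keeping $\mathcal Y(\ell)=1$, so that it becomes injective on $H$. Redefine $n=\|\ell\|$ and $L=n-\sum\ell(\sigma_i)$. The strict numerical upper bounds on $n$ and $L$ persist.

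Let $Q$ be the image of $Q_M$ in $\Z[H]$, and let the $\gamma_i$ be the members of $\sO$ shorter than $n$. Proposition~\ref{zeta} and continuity give (A1), (A3) and the first part of (A2). If (A4) failed, $\mathcal Y$ would be linear on the cone $\mathcal C\cap H^1(\widehat M;\R)$, which has dimension at least two. This contradicts Theorem~\ref{Fried}.

\medskip
\noindent{\bf Cases (a)--(e).}
Suppose that four orbits have total length at most $n$. If $M$ has at least two boundary tori, Corollary~\ref{four-cor} gives $n\ge\kappa>6h$. If it has one, we are in case (a) or (e), and the corollary gives $n\ge4\kappa/5>2.37$. Both contradict Table 1. So $Q$ is admissible.

By Proposition~\ref{zeta}(2), a product $\prod(1\pm\sigma_i)$ divides $Q$ in cases (c)--(e). In cases (a) and (b) it divides $Q$ modulo $2$, and $n<\nu$. Proposition~\ref{divide} now gives $L\ge4h$, a contradiction.

\medskip
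\noindent{\bf Case (f).}
There is a single core $\sigma$, and it is 4-pronged. Counting prongs gives $\|\psi\|=2\psi(\sigma)$ for every class $\psi\in\mathcal C$ that extends to $\widehat M$. So $\ell(\sigma)=L$ and $n=2L$ also after the perturbation.

By Proposition~\ref{zeta}(2), $Q/(1\pm\sigma)$ is a polynomial of degree $L$. It agrees with $Q$ in lengths below $L$. If four orbits had total length at most $L$, Corollary~\ref{four-cor}(2) would give
$$\kappa\le\frac{9L}5+\frac L4<6.15\,h<2.96,$$
which is false. So the quotient is admissible. Proposition~\ref{structure} gives $L\ge4h$, a contradiction. This completes the proofs of Theorems~\ref{or-thm} and~\ref{sharp-thm}. \qed

\medskip
For orientable mapping classes one always has $n\le2L$. With at least two orbits of singularities, the lower bound for $\delta_g^+$ in Question~\ref{GM} is thus reduced to the following.

\begin{question}
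Does $L\ge4h$ also hold for limits of orientable mapping classes with $6h\le n<8h$?
\end{question}

\end{document}
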